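\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\RR}{\mathbb R}\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}\newcommand{\fc}{\mathfrak c}\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}\newcommand{\fu}{\mathfrak u}\newcommand{\fv}{\mathfrak v}
\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
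\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Tempered and reproducing subgroups of the symplectic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many continuous transforms, among them the shearlet transform, arise by restricting the metaplectic representation to a subgroup of the symplectic group. We ask which real algebraic subgroups give a reproducing formula, without assuming that they are amenable, reductive or block triangular.

First we decide, for every real algebraic subgroup, whether the restriction is tempered. This property is necessary for a reproducing formula. The answer is a finite system of linear inequalities. It is a special case of a theorem which also extends the temperedness criterion of Benoist and Kobayashi to homogeneous spaces of arbitrary real algebraic groups.

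The second part concerns non-unimodular groups with a reductive coadjoint stabilizer. Every non-unimodular algebraic group with a square integrable irreducible representation is of this kind. For these groups we give a condition on the moment map and a family of inequalities which are necessary for a reproducing formula, and sufficient if the inequalities are strict. Both outcomes occur in the case of equality. The results are applied to the parabolic groups that extend the shearlet group.
\end{abstract}

\textbf{Mathematics Subject Classification} 22D10, 22E45, 43A65, 42C15

\section{Introduction}

A closed subgroup $G$ of $\Sp(d,\RR)$ is called \emph{reproducing} if there is $\eta\in L_2(\RR^d)$ such that
\[
\|f\|^2=\int_G|\langle f,\mu(g)\eta\rangle|^2\,dg\qquad\text{for all }f\in L_2(\RR^d),
\]
where $\mu$ is the metaplectic representation. These groups were studied in \cite{CDNT} as a common source of wavelet type expansions. Dahlke, De Mari, De Vito, H\"auser, Steidl and Teschke \cite{faces} realized the connected shearlet groups and their representations in this way and introduced metaplectic coorbit spaces. Their embeddings were extended to generalized shearlet groups in \cite{ADDDF}. Behind this work stands the question of which subgroups are reproducing. The available answers concern block triangular groups. The criteria of De Mari and De Vito \cite{DD} are explicit when the stabilizers of the dual action are compact, and the triangular groups for $d=2$ are treated in \cite{ABDD,ADDM}. See \cite{FR} for recent work on a related class. When the stabilizers contain non-compact semisimple groups there is a further obstruction: the restriction of $\mu$ need not be tempered.

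We determine this obstruction completely for all real algebraic subgroups. We then show that it decides the reproducing property, together with a condition on the moment map and up to a boundary case, for the non-unimodular groups with a reductive coadjoint stabilizer. The result is not a full classification. The boundary case stays open, as does sufficiency for the remaining algebraic groups, and non-algebraic groups are not considered.

The closest earlier results are for reductive groups $G$. Benoist and Kobayashi \cite{BK1,BK2} characterized the tempered spaces $L_2(G/S)$ by an inequality between piecewise linear functions. Maeda and Oshima \cite{MO} showed that the strict inequality implies square integrability if $S$ is reductive too. For dual pairs, estimates of the coefficients of $\mu$ were used in a similar way by Li \cite{Li}. We take from Benoist and Kobayashi the functions $\rho$, the comparison with a parabolic subgroup and the idea of passing to limits of induced representations. Our reduction along unipotent subgroups follows Duflo's Mackey theory for algebraic groups \cite{Duflo}. Lie algebras with reductive coadjoint stabilizers are studied in \cite{DKT}.

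\emph{Organization of the paper}:
Section~\ref{sec2} introduces the reduction and a class of representations which it preserves. The main results are stated in Section~\ref{sec3}. The temperedness criterion is proved in Section~\ref{sec4} and the criterion for reproducing groups in Section~\ref{sec5}. Section~\ref{sec6} contains the applications.

\section{Algebraic groups and their representations}\label{sec2}

\subsection{Notation and known facts}

An \emph{algebraic group} is an open subgroup of the real points of a linear algebraic group over $\RR$, or a finite central covering of such a group. Unipotent groups are connected and are identified with their lifts to coverings. Lie algebras are realized by matrices. An algebraic group has a Levi decomposition $H=M\ltimes U$, and $\fu$ is the radical of the trace form $\tr(XX')$ on $\fh$.

An element $Y$ is \emph{hyperbolic} if it is diagonalizable over $\RR$. If it acts on a space $R$ with eigenspaces $R_\lambda$, we put
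\[
\rho_R(Y):=\tfrac12\sum_\lambda|\lambda|\dim R_\lambda .
\]
For an affine space, $R$ means its linear part. We define $Y^*\in\fg^*$ by $Y^*(X):=\tr(XY)$. For $\xi\in\fg^*$ we write $B_\xi(X,X'):=\xi([X,X'])$. The radical of $B_\xi$ is the stabilizer $\fg(\xi)$.

Let $(W,\Omega)$ be the symplectic space $\RR^{2d}$. The \emph{moment map} of $G\subset\Sp(d,\RR)$ is $\Phi(w)(X):=\frac12\Omega(Xw,w)$. The Weyl quantization $\Op$ is normalized by $d\mu(X)=i\Op(\Phi(\cdot)(X))$. We replace $G$ by its inverse image in the metaplectic group without changing the notation.

Representations are unitary. A representation is \emph{tempered} if it is weakly contained in the regular representation, and \emph{square integrable} if it is contained in a multiple of it. The second property implies the first. Both are preserved by induction, and both can be tested on a subgroup of finite index. We use the following facts.
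\begin{enumerate}
\item[(F1)] A representation of a unimodular group is square integrable if $\langle\pi(\cdot)v,v\rangle\in L_2$ for a total set of vectors $v$ \cite[13.8.6]{Dix}.
\item[(F2)] A representation of a non-unimodular algebraic group on a separable space admits a reproducing formula if and only if it is square integrable \cite[Chapter 4]{Fuhr}.
\item[(F3)] Let $M=K\exp(\fa)K$ be connected reductive, let $|g|$ be the distance from $gK$ to $K$, and let $\Xi$ be Harish-Chandra's function. The Haar density in these coordinates is at most $Ce^{\rho_\fm(Y)}$. There is $D$ with $\Xi(\exp Y)\le C(1+|Y|)^De^{-\rho_\fm(Y)/2}$ and, for a parabolic subgroup $P=L_PU_P$ and $l\in L_P$,
\[
|\det\Ad(l)|_{\fu_P}|^{1/2}\int_{U_P}\Xi(lu)(1+|lu|)^{-D}\,du\le C\,\Xi_{L_P}(l),
\]
see \cite{HC}. If $\tau$ is tempered and the $K$-orbits of $v,v'$ span spaces of dimension at most $n$, then $|\langle\tau(g)v,v'\rangle|\le n\|v\|\|v'\|\,\Xi(g)$ \cite{CHH}. By expansion in $K$-types, coefficients of smooth vectors are $O(\Xi)$.
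\item[(F4)] Let $g$ be an affine symplectic map whose linear part has singular values $e^{\pm t_j}$. The coefficient of its metaplectic operator with respect to a phase space translate of the standard Gaussian has modulus at most $\prod_j(\cosh t_j)^{-1/2}$. Equality holds for linear $g$ and the centered Gaussian \cite{Fol}.
\end{enumerate}

Let $S\subset H$ be algebraic groups and let $\fa\subset\fs$ be a commutative algebra of hyperbolic elements. Choose an $\fa$-stable complement $\fc$ of $\fs$ in $\fh$. We realize $\pi=\Ind_S^H\sigma$ on half-densities and use $y\mapsto\exp y$, $y\in\fc$, as a local section. A function $\varphi\in C_c^\infty(\fc)$ with small support and a vector $v$ for $\sigma$ then define a vector $\varphi\otimes v$ for $\pi$.

\begin{lemma}[Local coefficients]\label{chart}
If $\varphi\ge0$ and $\varphi(0)>0$, then for $Y\in\fa$
\[
\langle\pi(\exp Y)(\varphi\otimes v),\varphi\otimes v'\rangle=\Psi(Y)\langle\sigma(\exp Y)v,v'\rangle,\qquad \Psi(Y)\asymp e^{-\rho_{\fh/\fs}(Y)}.
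\]
\end{lemma}
\begin{proof}
By Chevalley's theorem $H/S$ finitely covers a locally closed orbit in a projective space. In an affine chart around the base point $\fa$ acts linearly and diagonally, so the norm of $\exp(tY)z$ is convex in $t$. If $z$ and $\exp(Y)z$ are both close to the base point of $H/S$, the path $\exp(tY)z$, $0\le t\le1$, therefore stays close to it. There $a=\exp Y$ acts by $\Ad(a)$ on $\fc$ and by $\sigma(a)$ on the fibre. This gives the formula with
\[
\Psi(Y)=|\det\Ad(a)|_\fc|^{-1/2}\int\varphi(\Ad(a)^{-1}y)\varphi(y)\,dy .
\]
The estimate follows by diagonalizing $\fa$ on $\fc$.
\end{proof}

\subsection{Stages}

A \emph{stage} is a triple $(H,N,\nu)$ consisting of an algebraic group $H$, a normal unipotent subgroup $N$ and an $H$-invariant form $\nu\in\fn^*$. A \emph{representation of the stage} is a representation of $H$ in which $N$ acts by the character $e^{i\nu}$.

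An \emph{extension} is a normal unipotent subgroup $V\supset N$ of $H$ with $[\fv,\fv]\subset\ker\nu$. The group $H$ acts with locally closed orbits on the affine space
\[
\cX:=\{\ell\in\fv^*:\ell|_\fn=\nu\}.
\]
Each $\ell\in\cX$ gives a \emph{successor} stage $(H_\ell,V,\ell)$. In a representation of the stage, $V$ has a spectral measure on $\cX$. By Mackey's theorem the representation is a direct integral, over the orbits, of representations induced from representations of successors.

Let $U$ be the unipotent radical of $H$. The \emph{canonical extension} is given by
\[
\fu_2:=\{X\in\fu:[X,\fu]\subset\fn\},\qquad \fv:=\{X\in\fu_2:\nu([X,\fu_2])=0\}.
\]
The stage is \emph{terminal} if $\fv=\fn$.

\begin{lemma}[Terminal stages]\label{terminal}
At a terminal stage $[\fu,\fu]\subset\fn$, and $\nu([\cdot,\cdot])$ is nondegenerate on $\ff:=\fu/\fn$.
\end{lemma}
\begin{proof}
The form is nondegenerate on $\fu_2/\fn$. Hence the ideal $\fu':=\{X\in\fu:\nu([X,\fu_2])=0\}$ satisfies $\fu=\fu'+\fu_2$ and $\fu'\cap\fu_2=\fn$. A nonzero ideal of the nilpotent algebra $\fu/\fn$ meets its centre $\fu_2/\fn$. Thus $\fu'=\fn$.
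\end{proof}

By the Stone--von Neumann theorem, every representation of a terminal stage $H=M\ltimes U$ has the form $\tau\otimes\varpi$. Here $\varpi$ is the Schr\"odinger--Weil representation attached to $\ff$, and $\tau$ is a representation of $M$. Both are defined on a double covering.

Let $\xi\in\fh^*$ extend $\nu$. We pass to canonical extensions repeatedly, always with $\ell=\xi|_\fv$, until we reach a terminal stage. Denote its Lie algebras by $\fh^\xi$ and $\fn^\xi$. They depend only on $\xi|_{\fn^\xi}$. By induction on the steps,
\begin{equation}\label{perp}
\fh^\xi=\{X\in\fh:B_\xi(X,\fn^\xi)=0\}.
\end{equation}
If a hyperbolic $Y$ fixes $\xi$, then $Y\in\fh^\xi$, and we put
\[
r(Y,\xi):=2\rho_{\fh/\fh^\xi}(Y)+\rho_{\fh^\xi/\fn^\xi}(Y).
\]
A group $G$ is regarded as the stage $(G,\{1\},0)$. In this case $r$ can be computed without the reduction.

\begin{lemma}[Rank formula]\label{rank}
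If a hyperbolic $Y\in\fg$ fixes $\xi\in\fg^*$, then
\[
r(Y,\xi)=\max_{t\in\RR}\rho_{\fg/\fg(\xi+tY^*)}(Y).
\]
\end{lemma}
\begin{proof}
Write $\fh=\fh^\xi$, $\fn=\fn^\xi$ and $\zeta=\xi+tY^*$. Since $Y\in\fh$, the form $Y^*$ vanishes on $\fn$, so $\zeta$ has the same stages as $\xi$. By \eqref{perp}, $B_\zeta$ pairs $\fg/\fh$ perfectly with $\fn/(\fn\cap\fg(\zeta))$, and its radical on $\fh$ is $\fn+\fg(\zeta)$. Hence
\[
\rho_{\fg/\fg(\zeta)}=2\rho_{\fg/\fh}+\rho_{\fh/(\fn+\fg(\zeta))}.
\]
For $X\in\fg_\lambda$ we have
\begin{equation}\label{shift}
B_\zeta(X,X')=B_\xi(X,X')+t\lambda\tr(XX').
\end{equation}
The trace form is nondegenerate on $\fh/\fu$ and vanishes on $\fu\times\fh$, while $B_\xi$ is nondegenerate on $\fu/\fn$. For $\lambda\ne0$ and large $t$, the pairing \eqref{shift} of $(\fh/\fn)_\lambda$ with $(\fh/\fn)_{-\lambda}$ is therefore perfect.
\end{proof}

\subsection{Models}

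A \emph{model} at the stage $(H,N,\nu)$ consists of
\begin{itemize}
\item an algebraic subgroup $S$ with $N\subset S\subset H$;
\item an affine symplectic space $E$ on which $S$ acts algebraically and $N$ acts trivially, with an equivariant moment map $q\colon E\to\fs^*$ such that $q(e)|_\fn=\nu$;
\item a representation $\sigma$ of $S$ on the Schr\"odinger space of $E$ with $\sigma(s)\Op(p)\sigma(s)^{-1}=\Op(p\circ s^{-1})$ for polynomials $p$, and $d\sigma(X)=i\Op(q(\cdot)(X))$ for nilpotent $X\in\fs$.
\end{itemize}
The \emph{representation of the model} is $\pi=\Ind_S^H\sigma$. A \emph{point} is a pair $(e,\xi)\in E\times\fh^*$ with $\xi|_\fs=q(e)$. A \emph{fixed point} is a triple $(Y,e,\xi)$, where $Y\in\fs$ is hyperbolic and fixes the point $(e,\xi)$. Points are the fixed points with $Y=0$. A hyperbolic element has a fixed point in every nonempty invariant affine space, so each hyperbolic $Y\in\fs$ occurs. We put
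\[
\kappa(Y):=\rho_E(Y)+2\rho_{\fh/\fs}(Y).
\]
The restriction $\mu|_G$ is the model $S=G$, $E=W$, $q=\Phi$. The space $L_2(G/S)$ is the model with $E=\{0\}$, $q=0$ and trivial $\sigma$.

\section{Tempered and reproducing subgroups}\label{sec3}

The proofs of our two theorems have three parts: a) models are carried along the stages until the group is reductive; b) the reductive case is settled by estimating coefficients; c) for square integrability, the coefficients of the reductive part are read off from those of Schwartz functions with enough vanishing moments.

\begin{theorem}\label{temp}
The representation of a model is tempered if and only if $r(Y,\xi)\le\kappa(Y)$ for every fixed point $(Y,e,\xi)$.
\end{theorem}

The proof is given in Section~\ref{sec4}. Lemma~\ref{rank} makes the criterion explicit. Let $G\subset\Sp(d,\RR)$ be algebraic and $Y\in\fg$ hyperbolic. For $\lambda>0$ let $r_\lambda(Y)$ be the largest rank of the pairings
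\begin{equation}\label{pairing}
\fg_\lambda\times\fg_{-\lambda}\to\RR,\qquad (X,X')\mapsto\Omega(Xw,X'w)+t\tr(XX'),\qquad w\in\ker Y,\ t\in\RR .
\end{equation}
Since $B_{\Phi(w)}(X,X')=\Omega(Xw,X'w)$, and generic $(w,t)$ maximize all ranks at once, we obtain the following.

\begin{corollary}[Tempered subgroups]\label{tempmu}
Let $G$ be any algebraic subgroup of $\Sp(d,\RR)$. Then $\mu|_G$ is tempered if and only if
\[
\sum_{\lambda>0}\lambda\,r_\lambda(Y)\le\sum_{\lambda>0}\lambda\dim W_\lambda\qquad\text{for all hyperbolic }Y\in\fg .
\]
In particular, every reproducing algebraic subgroup satisfies these inequalities.
\end{corollary}

It suffices to take $Y$ in a maximal split torus. There the eigenspaces, and hence the ranks, are constant on the cells of a finite hyperplane arrangement. So only finitely many linear inequalities have to be checked.

\begin{corollary}[Homogeneous spaces]
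Let $S\subset G$ be arbitrary algebraic groups. Then $L_2(G/S)$ is tempered if and only if $\rho_{\fg/\fg(\xi+tY^*)}(Y)\le2\rho_{\fg/\fs}(Y)$ for all hyperbolic $Y\in\fs$, all $Y$-fixed $\xi\in\fg^*$ vanishing on $\fs$, and all $t\in\RR$.
\end{corollary}

For reductive $G$ this is the inequality $\rho_\fg\le2\rho_{\fg/\fs}$ of \cite{BK1,BK2}.

We turn to square integrability. A form $\xi\in\fg^*$ is \emph{generic} if $\fn^\xi\cap\fg(\xi)=0$. Let $\cO$ be the set of generic forms.

\begin{lemma}[Generic forms]\label{generic}
A form is generic if and only if all orbits $H\ell\subset\cX$ met in its reduction are open. The set $\cO$ is Zariski open. It is nonempty if and only if some form has a reductive stabilizer, and this is the case if $G$ has a square integrable irreducible representation.
\end{lemma}
\begin{proof}
The dimensions of the orbits add up to $\dim\fg/\fh^\xi$, and those of the spaces $\cX$ add up to $\dim\fn^\xi$. By \eqref{perp} the difference is $\dim(\fn^\xi\cap\fg(\xi))$. This proves the first claim.

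The reduction commutes with complexification, and a complex affine space has at most one open orbit. So the complex generic forms, if there are any, are the conjugates of the forms which agree with one generic $\xi$ on $\fn^\xi$. They make up the image of an algebraic submersion, which is Zariski open.

The space $\fn^\xi\cap\fg(\xi)$ is an ideal of nilpotent elements in $\fg(\xi)$. It vanishes if $\fg(\xi)$ is reductive. Conversely, let $\xi$ be generic and let $M$ be a Levi factor of its terminal stage. Extend $\xi|_{\fn^\xi}$ by zero on an $M$-stable complement. The stabilizer of this form is $\fm$.

Finally, the spectral measures of the regular representation on the successive spaces $\cX$ are absolutely continuous. An irreducible subrepresentation lives on a single orbit at each step, so these orbits are open.
\end{proof}

We call a hyperbolic $Y\in\fg$ \emph{essential} if, for some $w$ and $t$, the pairings \eqref{pairing} are perfect for all $\lambda>0$. Equivalently, $r(Y,\Phi(w))=\rho_\fg(Y)$ for some $w\in\ker Y$.

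\begin{theorem}[Reproducing subgroups]\label{main}
Let $G\subset\Sp(d,\RR)$ be an algebraic subgroup such that some form on $\fg$ has a reductive stabilizer.
\begin{enumerate}
\item[(i)] If $\mu|_G$ is square integrable, then $\Phi(W)$ meets $\cO$ and $\rho_\fg(Y)\le\rho_W(Y)$ for all essential $Y$.
\item[(ii)] If $\Phi(W)$ meets $\cO$ and $\rho_\fg(Y)<\rho_W(Y)$ for all essential $Y\ne0$, then $\mu|_G$ is square integrable.
\end{enumerate}
If $G$ is not unimodular, both statements hold with ``$G$ is reproducing'' in place of ``$\mu|_G$ is square integrable''.
\end{theorem}

The last sentence is (F2), and the rest is proved in Section~\ref{sec5}. The condition on $\Phi(W)$ holds whenever some $w\in W$ has a finite stabilizer, because $\Phi$ is then a submersion at $w$.

\section{Proof of Theorem~\ref{temp}}\label{sec4}

\subsection{Reduction of models}

We need two general facts. The first one concerns an algebraic group $S$ acting on an affine space $Z$, and a representation $\sigma$ on the square integrable half-densities on $Z$ with values in a continuous equivariant Hilbert bundle. Let $\sigma_z$ be the representation of $S_z$ on the fibre at $z$, and let $\cN_z:=T_zZ/T_z(Sz)$. Then $\sigma$ is a direct integral of the representations $\Ind_{S_z}^S\sigma_z$. For almost all $z$ the orbit has maximal dimension, and then $\fs_z$ acts trivially on $\cN_z$.

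\begin{lemma}\label{limit}
{\rm(i)} For every $z\in Z$, the representation $\Ind_{S_z}^S(\sigma_z\otimes L_2(\cN_z))$ is weakly contained in $\sigma$.

{\rm(ii)} Let $\pi'$ be a representation of a successor $(H_\ell,V,\ell)$. If $\pi=\Ind_{H_\ell}^H\pi'$ is tempered, then so is $\pi'$.
\end{lemma}
\begin{proof}
(i) The representation in question acts on half-densities on the normal bundle of the orbit $Sz$. Take a continuous section with compact support, shrink it by a factor $\eps$ in the normal directions and transport it to $Z$ by a tubular neighbourhood. In the rescaled coordinates the action of $S$ converges, locally uniformly as $\eps\to0$, to the action on the normal bundle. Hence the coefficients converge locally uniformly.

(ii) Consider the covariant pair $(\pi|_V,\pi)$ for the action of $H$ on $C^*(V)$. It is weakly contained in the corresponding pair of the regular representation of $H$. That pair is induced from the amenable group $V$, so $(\pi|_V,\pi)$ factors through the reduced crossed product $C^*(V)\rtimes_rH$. Moreover $\pi|_V$ factors through $C_0(\overline{H\ell})$. Almost connected groups are exact \cite{KW}, so the pair factors through $C_0(\overline{H\ell})\rtimes_rH$. It is nondegenerate on the ideal $C_0(H\ell)\rtimes_rH$. The imprimitivity theorem now shows that $\pi'$ factors through $C_r^*(H_\ell)$.
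\end{proof}

Fix a model at $(H,N,\nu)$ and an extension $V$. A fixed point $(Y,e',\xi')$ of a model at $(H_\ell,V,\ell)$ \emph{descends from} the fixed point $(Y,e,\xi)$ of the given model if
\[
\xi'=\xi|_{\fh_\ell}\qquad\text{and}\qquad\kappa'(Y)=\kappa(Y)-2\rho_{\fh/\fh_\ell}(Y).
\]

\begin{lemma}[Reduction]\label{reduce}
{\rm(i)} The representation $\pi$ of the model is an iterated direct integral of representations $\Ind_{H_\ell}^H\pi'$. Each $\pi'$ belongs to a model at a successor, all of whose fixed points descend from fixed points of the given model.

{\rm(ii)} Suppose that $\xi$ lies in a given invariant Zariski open set for some point $(e,\xi)$. Then almost every model in {\rm(i)} has a point which descends from such a point.

{\rm(iii)} If $\pi$ is tempered, then from every fixed point there descends a fixed point of a model with tempered representation.
\end{lemma}
\begin{proof}
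We use two operations.

\emph{Polarization.} Suppose that $V\cap S$ acts nontrivially on $E$. There is an $S$-stable isotropic subspace $I\ne0$ which is fixed by the linear part of $V\cap S$. Indeed, if this linear part is nontrivial, let $R$ be the span of the images of its Lie algebra and take $I=R\cap R^\perp$, the space of fixed vectors in $R$. Otherwise let $I$ be the space of translations by $V\cap S$. It is isotropic because $[\fv,\fv]\subset\ker\nu$.

We realize $\sigma$ over $Z=E/I^\perp$. The fibre at a coset $z$ is the Schr\"odinger space of $E_z=z/I$. For $X\in\fs_z$ the function $q(\cdot)(X)$ on $z$ descends to $E_z$. So $(S_z,E_z,\sigma_z)$ is a model at the same stage, with $\dim E_z<\dim E$. Since $T_zZ\cong I^*$, its function $\kappa$ equals the old one minus $2\rho_{\cN_z}$.

A point $(e,\xi)$ with $e\in z$ gives the point $(e+I,\xi)$ of the new model. Conversely, every point of the new model arises in this way. Indeed, moving $e$ along $I$ changes $q(e)$ by an arbitrary element of $(\fs/\fs_z)^*$, because $\fs/\fs_z$ injects into $I^*$. The possible $e$ form an affine space, so fixed points lift to fixed points.

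\emph{Fourier transform.} Suppose that $V\cap S$ acts trivially on $E$. Then it acts in $\sigma$ by a character $e^{i\nu_0}$. The Fourier transform on the vector group $V/(V\cap S)$ realizes $\Ind_S^{SV}\sigma$ over
\[
Z=\{\ell\in\fv^*:\ell|_{\fv\cap\fs}=\nu_0\}.
\]
The fibre at $\ell$ is the representation $\sigma\otimes e^{i\ell}$ of $S_\ell V$. This is a model at $(H_\ell,V,\ell)$ on the same space $E$. Since $T_\ell Z\cong(\fv/\fv\cap\fs)^*$, its function $\kappa$ equals the old one minus $2\rho_{\fh/\fh_\ell}+2\rho_{\cN_\ell}$.

A point $(e,\xi)$ with $\xi|_\fv=\ell$ gives the point $(e,\xi|_{\fh_\ell})$. Conversely, for a point $(e,\xi')$ of the new model, the forms $q(e)$ and $\xi'$ agree on $\fs\cap\fh_\ell$. Their common extensions to $\fh$ form a nonempty affine space, so fixed points lift again.

For (i) we polarize as long as possible and then take the Fourier transform. At each step we discard the null set of orbits of smaller dimension, so that $\rho_{\cN_z}=0$. For (ii), note that the points form an affine space which maps polynomially onto $Z$. The image of a nonempty Zariski open subset is conull.

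For (iii) we apply Lemma~\ref{limit}(i) at the image $z$ of the given point. This replaces the fibre model by its tensor product with $L_2(\cN_z)$. The new symplectic space has the extra factor $T^*\cN_z$, in which we choose the origin. The factor contributes $2\rho_{\cN_z}$ to $\kappa$ and so cancels the loss above. In a polarization $V\cap S$ acts trivially on $I^*$, hence on $T^*\cN_z$. We therefore apply further polarizations only to the factor $E_z$, and they stop after finitely many steps. In the Fourier step $V$ acts trivially on $\cN_\ell$. We arrive at a model at $(H_\ell,V,\ell)$, $\ell=\xi|_\fv$, with the required fixed point, such that $\Ind_{H_\ell}^H\pi'$ is weakly contained in $\pi$. By Lemma~\ref{limit}(ii), $\pi'$ is tempered.
\end{proof}

\subsection{Reductive groups}

\begin{lemma}\label{reductive}
Let $M$ be reductive and let $\tau=\Ind_S^M\sigma$ belong to a model. Then $\tau$ is tempered if and only if $\rho_\fm(Y)\le\rho_E(Y)+2\rho_{\fm/\fs}(Y)$ for all hyperbolic $Y\in\fs$.
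\end{lemma}
\begin{proof}
$\Rightarrow$: Let $\gamma$ be a Gaussian centered at a point of $E$ fixed by $Y$. By Lemma~\ref{chart} and (F4), the coefficient of the smooth vector $\varphi\otimes\gamma$ at $\exp(tY)$ has modulus at least $c\exp(-t\rho_{\fm/\fs}(Y)-t\rho_E(Y)/2)$ for $t\ge0$. By (F3) it is at most $C(1+t)^D\exp(-t\rho_\fm(Y)/2)$.

$\Leftarrow$: We may assume that $M$ and $S$ are connected. Put $\Xi_\eps(g):=\Xi(g)e^{-\eps|g|}$. Left and right translations from a compact set change $\Xi_\eps$ only by bounded factors.

1. Write $S=L\ltimes U$, and let $\fa_L$ be a maximal split torus in $\fl$. By \cite{BT} there is a parabolic subgroup $P$ with $U\subset U_P$ and $L\subset L_P$. For $a=\exp Y$, $Y\in\fa_L$, and a subgroup $U'\subset U_P$ normalized by $\fa_L$, put
\[
I_{U'}(Y):=|\det\Ad(a)|_{\fu'}|^{1/2}\int_{U'}\Xi_\eps(au)\,du .
\]
Since $|au|\ge|a|$, (F3) gives $I_{U_P}(Y)\le C\exp(\rho_{\fu_P}(Y)-\rho_\fm(Y)/2-\eps'|Y|)$ for some $\eps'>0$.

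Join $U$ to $U_P$ by a chain of such subgroups, each normal of codimension one in the next. Consider a link $U''=U'\exp(\RR X)$, where $X$ has weight $\lambda$. Integration over the elements $a u\exp(xX)$ with $|x|\le1$ gives $I_{U''}\ge ce^{\lambda(Y)/2}I_{U'}$. Integration over the elements $\exp(xX)au$ with $|x|\le1$ gives $I_{U''}\ge ce^{-\lambda(Y)/2}I_{U'}$. Multiplying the better bounds along the chain, we obtain
\begin{equation}\label{IU}
I_U(Y)\le C\exp\bigl(\rho_\fu(Y)-\rho_\fm(Y)/2-\eps'|Y|\bigr).
\end{equation}

2. Let $c_\sigma$ be the coefficient of a translated Gaussian. The eigenvalues of $au$ on $E$ have the same moduli as those of $a$, and products of singular values dominate products of eigenvalues. So (F4) gives $|c_\sigma(kauk')|\le Ce^{-\rho_E(Y)/2}$ for $k,k'$ in a maximal compact subgroup of $L$. Let $ds$ be the geometric mean of the left and right Haar measures of $S$. By \eqref{IU} and the hypothesis,
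\[
\int_S|c_\sigma|\,\Xi_\eps\,ds\le C\int_{\fa_L}\exp\bigl(\rho_\fl+\rho_\fu-\tfrac12\rho_\fm-\tfrac12\rho_E-\eps'|Y|\bigr)\,dY<\infty .
\]
The standard generating vectors of $\tau$, built from a function in $C_c(M)$ and a translated Gaussian, form a total set. The coefficient $c_f$ of such a vector $f$ is a two-sided convolution of the measure $c_\sigma ds$ with functions in $C_c(M)$. Hence $\int_M|c_f|\,\Xi_\eps<\infty$ for every $\eps>0$.

3. We conclude by the spectral radius argument of \cite{CHH}. Let $h,b\in C_c(M)$, with $b$ right $K$-finite, and let $\Lambda$ be the norm of $h$ in the regular representation. The function $k_n:=b^**(h^**h)^{*n}*b$ is a coefficient of the right regular representation. By (F3), $|k_n|\le C\Lambda^{2n}\Xi$. Its support lies in a ball of radius $C_1(n+1)$. Therefore
\[
\langle\tau(h^**h)^n\tau(b)f,\tau(b)f\rangle=\int_Mk_nc_f\le C_\eps\Lambda^{2n}e^{\eps C_1n}.
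\]
Taking $n$-th roots and letting $\eps\to0$, we see that the spectral measure of $\tau(h^**h)$ for $\tau(b)f$ is supported in $[0,\Lambda^2]$. These vectors are total, so $\|\tau(h)\|\le\Lambda$.
\end{proof}

\subsection{The general case}

We argue by induction on $\dim\fh/\fn$. If the stage is not terminal, we apply Lemma~\ref{reduce} to the canonical extension. When a fixed point descends, both $r$ and $\kappa$ decrease by $2\rho_{\fh/\fh_\ell}(Y)$. So part (i) gives the sufficiency of the inequalities and part (iii) gives their necessity.

At a terminal stage $r(Y,\xi)=\rho_\fm(Y)+\rho_\ff(Y)$ and $\pi=\tau\otimes\varpi$. If $\tau$ is tempered, then $\pi$ is weakly contained in a representation induced from the amenable group $U$, so $\pi$ is tempered. If $\ff=0$, the converse follows by restriction to $M$, and Lemma~\ref{reductive} proves the theorem.

Let $\ff\ne0$, and pass to the covering on which $\varpi$ is defined. Put
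\[
H^+:=\{(h,h')\in H\times H:hU=h'U\},\qquad V:=\{(u,u')\in U\times U:uN=u'N\}.
\]
Then $V$ is an extension of the stage $(H^+,N\times N,(\nu,-\nu))$. The representation $\pi^+(h,h'):=\pi(h)\otimes\overline{\varpi(h')}$ belongs to a model at this stage. Its subgroup is $\{(h,h')\in H^+:h\in S\}$ and its symplectic space is the product of $E$ with the opposite of $\ff$. Thus $\kappa^+=\kappa+\rho_\ff$.

If $\pi$ is tempered, so is $\pi^+$, because the projection $H^+\to H$ has amenable kernel. The Weyl transform identifies $\varpi\boxtimes\overline\varpi$ with the representation of $H^+$ induced from a character of $M\ltimes V$. So $\pi^+$ is induced from the product of $\tau$ with this character. By Lemma~\ref{limit}(ii), if $\pi^+$ is tempered then so is $\tau$. Hence $\pi$, $\pi^+$ and $\tau$ are tempered simultaneously.

The group $U\times\{1\}$ acts transitively on the space $\cX\cong\ff^*$ of $V$. Every successor therefore has unipotent radical $V$ and reductive quotient $M$. By Lemma~\ref{reduce} and the case already proved, $\pi^+$ is tempered if and only if $\rho_\fm\le\kappa^+-2\rho_\ff$ on the hyperbolic elements of its subgroup. This is the inequality $\rho_\fm+\rho_\ff\le\kappa$. \qed

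\section{Proof of Theorem~\ref{main}}\label{sec5}

Throughout this section $\cO\ne\emptyset$, and all extensions are canonical.

\subsection{Generic representations}

A stage reached from $G$ through open orbits only is called \emph{open}. A successor of an open stage along a non-open orbit is called \emph{singular}. Up to conjugacy there are finitely many open stages. Repeated use of Mackey's theorem splits every representation of $G$ into two parts. The \emph{generic part} is a finite sum of representations
\begin{equation}\label{genpart}
\Ind_H^G(\tau\otimes\varpi),
\end{equation}
one for each class of open terminal stages. The \emph{singular part} is a direct integral of representations induced from singular stages. The splitting is compatible with subrepresentations and direct integrals.

\begin{lemma}\label{dichotomy}
If a model of $G$ has a point $(e,\xi)$ with $\xi\in\cO$, then its representation is generic. Otherwise it is singular.
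\end{lemma}
\begin{proof}
We prove this for models at all open stages by induction, calling a form generic if its extensions to $\fg$ are. At an open terminal stage all points are generic, and so is the induced representation of $G$. At any other open stage we apply Lemma~\ref{reduce}. If no point is generic, each resulting model sits at a singular stage or has no generic point. If some point is generic, almost every resulting model has a generic point, and hence sits at an open stage.
\end{proof}

The regular representation is the model $S=\{1\}$, so it is generic. If $\mu|_G$ is square integrable, it is therefore generic, and $\Phi(W)$ meets $\cO$. It is also tempered, so Theorem~\ref{temp} gives the inequalities. This proves Theorem~\ref{main}(i).

From now on we assume the hypotheses of (ii). Then $\mu|_G$ is generic. It suffices to show that each $\tau$ in \eqref{genpart} is square integrable. Indeed, $\tau\otimes\varpi$ is then contained in a multiple of $\Ind_N^He^{i\nu}$. Moreover, at each step
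\[
\Ind_N^He^{i\nu}=\int_\cX^\oplus\Ind_V^He^{i\ell}\,d\ell ,
\]
and the integrand is constant up to equivalence on an open orbit. So for an open stage $\Ind_N^Ge^{i\nu}$ is square integrable.

\subsection{Coefficients of the reductive part}

Fix an open terminal stage $(H,N,\nu)$ and a Levi factor. Let $M=K\exp(\fa)K$ be the identity component of its double covering. By \eqref{perp} we have $\fn\cong(\fg/\fh)^*$. Hence, for $Y\in\fa$,
\begin{equation}\label{balance}
\rho_\fg(Y)=\rho_\fm(Y)+\rho_\ff(Y)+2\rho_{\fg/\fh}(Y),\qquad \tr\ad Y=0 .
\end{equation}
Let $\cS(G)$ be the convolution algebra of smooth functions whose invariant derivatives decay faster than any power of the matrix norm. It acts continuously on $\cS(\RR^d)$ through $\mu$.

For each step leading to our stage choose a function $\varphi_j$ of norm one as in Lemma~\ref{chart}. Let $\gamma$ be a centered Gaussian of norm one for $\varpi$. For a representation $\pi$ of $G$, with $\tau$ as in \eqref{genpart}, we obtain an isometry
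\[
\iota u:=\varphi_1\otimes\dots\otimes\varphi_s\otimes\gamma\otimes u
\]
from the space of $\tau$ into that of $\pi$. Lemma~\ref{chart}, (F4) and \eqref{balance} give
\begin{equation}\label{divide}
|\langle\tau(\exp Y)u,u'\rangle|\le Ce^{(\rho_\fg(Y)-\rho_\fm(Y))/2}\,|\langle\pi(\exp Y)\iota u,\iota u'\rangle|,\qquad Y\in\fa .
\end{equation}

\begin{lemma}\label{kernel}
For $b\in C_c^\infty(M)$ there is $F_b\in\cS(G)$ such that $\pi(F_b)=\iota\,\tau(b)\,\iota^*$ for every representation $\pi$ of $G$.
\end{lemma}
\begin{proof}
We work backwards from the terminal stage. The operator $v\mapsto\langle v,\gamma\rangle\varpi(m)^{-1}\gamma$ has a Schwartz kernel. It therefore equals $\varpi(F_m)$ for some $F_m\in\cS(U)$ depending smoothly on $m\in M$. Let $P_\gamma$ be the projection onto $\gamma$. For $\pi=\tau\otimes\varpi$ we have
\[
\tau(b)\otimes P_\gamma=\int_Mb(m)\,\pi(m)\pi(F_m)\,dm,
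\]
and the right side is the operator of a Schwartz function on the terminal group.

Now consider a step from a group $H$ to $H_\ell$, with function $\varphi$, and let $F'\in\cS(H_\ell)$. Let $\mathsf E$ be the spectral measure of $V$ on $\cX$, and let $\pi'$ be the fibre at $\ell$. The operator $P_\varphi\otimes\pi'(F')$, extended by zero to the other orbits, equals
\[
\int_H\pi(h)\int_\cX k(h,x)\,d\mathsf E(x)\,dh .
\]
Here $k(h,x)$ vanishes unless $x=\exp(y')\ell$ and $hx=\exp(y)\ell$ with $y,y'\in\operatorname{supp}\varphi$. In that case it is
\[
\varphi(y)\varphi(y')F'(\exp(-y)h\exp y'),
\]
multiplied by smooth Jacobians in $y,y'$ and by powers of modular functions. As the orbit is open, $k$ is smooth on $H\times\cX$. It has compact support in $x$ and is Schwartz in $h$. Extend it to $H\times\fv^*$ with the same properties. Fourier inversion in $x$ turns the inner integral into $\int_V\hat k(h,v)\pi(v)\,dv$ with $\hat k\in\cS(H\times V)$. The operator is thus $\pi(F)$ for $F(h)=\int_V\hat k(hv^{-1},v)\,dv$, and $F\in\cS(H)$.
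\end{proof}

\subsection{Vanishing moments}

Let $\cJ\subset\cS(G)$ be the $*$-ideal of functions which annihilate all singular representations. Let $\cJ^n$ be the span of products of $n$ of its elements. The functions $F_b$, for all open terminal stages, lie in $\cJ$. A subrepresentation annihilated by $\cJ$ therefore has no generic part. Since $\mu|_G$ is generic,
\begin{equation}\label{dense}
\mu(\cJ^n)\cS(\RR^d)\ \text{ spans a dense subspace of }L_2(\RR^d)\text{ for every }n .
\end{equation}

\begin{lemma}\label{mult}
Let $\psi$ be a coefficient of an algebraic representation $R$ of $G$ of dimension $n$. Then $\psi\cJ^n\subset\cJ$.
\end{lemma}
\begin{proof}
A function $F$ lies in $\cJ$ if and only if
\[
\int_NF(gxg')e^{i\nu(\log x)}\,dx=0
\]
for all singular stages $(H,N,\nu)$ and all $g,g'\in G$. The condition is necessary because $\Ind_N^Ge^{i\nu}$ is singular. It is sufficient because the kernel of $F$ in a representation induced from the stage is an integral over $H$, which can be taken over $N$ first.

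The condition says that left convolution with $F$ annihilates the continuous functions $\beta$ of moderate growth with $\beta(gx)=e^{-i\nu(\log x)}\beta(g)$ for $x\in N$. The restriction $R|_N$ has a filtration of length $n$ with trivial quotients. So $F\in\cJ^n$ annihilates the $R$-valued functions $g\mapsto\beta(g)R(g)^{-1}v$. This means that $\psi F$ annihilates $\beta$.
\end{proof}

For $Y\in\fa$ let $P\subset G$ be the stabilizer of the flag $(W_{\ge\lambda})_\lambda$, so that $\fp=\fg_{\ge0}$. Polarization along $W_{>0}$ realizes $\mu|_P$ on functions on $Z=W/W_{\ge0}$. The fibre at $0$ carries the metaplectic representation $\mu_0$ of $W_{\ge0}/W_{>0}\cong\ker Y$.

\begin{lemma}\label{degree}
If $Y\in\fa$ is not essential, then $\Ind_P^G(\delta\otimes\mu_0)$ is singular for every unitary character $\delta$ of $P$ which is trivial on unipotent elements.
\end{lemma}
\begin{proof}
This representation belongs to a model whose points are the pairs $(w,\xi)$ with $w\in\ker Y$, $\xi|_{\fg_0}=\Phi(w)|_{\fg_0}$ and $\xi|_{\fg_{>0}}=0$. Suppose that such a $\xi$ is generic. By Lemma~\ref{dichotomy} it is enough to show that $Y$ is then essential.

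Let $\fn\subset\fu\subset\fh$ now denote the algebras of the terminal stage of $\xi$. They need not be $Y$-stable. For a subquotient $Q$ of $\fg$, let $\gr Q$ be its graded space for the filtration $(\fg_{\ge\lambda})_\lambda$, and put $\deg Q:=\tr(\ad Y|_{\gr Q})$.

Both $B_\xi$ and the trace form vanish on $\fg_{\ge\lambda}\times\fg_{\ge\lambda'}$ when $\lambda+\lambda'>0$. Their graded forms are $B_{\Phi(w)}$ and the trace form. If one of them pairs $Q$ and $Q'$ perfectly, then $\deg Q+\deg Q'\le0$. In case of equality the graded pairing is perfect too. Both claims follow by expanding the determinant in bases adapted to the filtrations.

We have three perfect pairings: $B_\xi$ on $\fg/\fh\times\fn$, $B_\xi$ on $\fu/\fn$, and the trace form on $\fh/\fu$. By \eqref{balance},
\[
\bigl(\deg\fg/\fh+\deg\fn\bigr)+\deg\fu/\fn+\deg\fh/\fu=\tr\ad Y=0 .
\]
Each of the three terms is at most zero, so all three graded pairings are perfect.

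Consider $B_{\Phi(w)}+t\lambda\tr(XX')$ on $\fg_\lambda\times\fg_{-\lambda}$ for $\lambda>0$. It vanishes on $\gr\fn\times\gr\fh$ and on $\gr\fh\times\gr\fn$, so it is block triangular. The two blocks which pair $\gr\fn$ with $\fg/\gr\fh$ are invertible for $t=0$. The block on $\gr\fh/\gr\fn$ is invertible for large $t$, as in Lemma~\ref{rank}. The determinant is therefore a nonzero polynomial in $t$, and $Y$ is essential.
\end{proof}

Let $\cT_j(Y)$ be the space of $f\in\cS(\RR^d)$ such that, for all $g\in G$, the derivatives of $\mu(g)f$ of order less than $j$ vanish at $0\in Z$. It is closed and invariant, hence stable under $\cS(G)$.

\begin{lemma}\label{flat}
If $Y\in\fa$ is not essential, then for every $k$ there is $n$ with $\mu(\cJ^n)\cS(\RR^d)\subset\cT_k(Y)$.
\end{lemma}
\begin{proof}
It suffices to find $n$ such that $\cJ^n$ maps $\cT_j(Y)$ into $\cT_{j+1}(Y)$. For $f\in\cT_j(Y)$ let $\beta(g)$ be the Taylor term of order $j$ of $\mu(g^{-1})f$ at $0\in Z$. The function $\beta$ has moderate growth. It transforms on the right under $P$ according to
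\[
\Sym^j(Z^*)\otimes|{\det}_Z|^{-1/2}\otimes\mu_0 .
\]
The corresponding function for $\mu(F)f$ is $F*\beta$.

The coefficients of $\Sym^j(Z^*)$ extend to regular functions on $G$. Their two-sided translates are coefficients $\psi$ of one algebraic representation, of dimension $n$ say. Integrating over $P$ first, we see that $F*\beta=0$ provided that
\begin{equation}\label{vanish}
\int_P(\psi F)(gpg')\,\delta(p)\,\mu_0(p)\,dp=0
\end{equation}
for all such $\psi$ and all $g,g'\in G$. Here $\delta$ is a product of real powers of the absolute determinants of $p$ on $Z$, $\fp$ and $\fg$.

Let $F\in\cJ^n$. Then $\psi F\in\cJ$ by Lemma~\ref{mult}. By Lemma~\ref{degree} it annihilates the representations induced from $\mu_0$ twisted by imaginary powers of these determinants. So \eqref{vanish} holds for all exponents with one fixed real part. The integral is an entire function of the exponents, so it vanishes identically.
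\end{proof}

\subsection{End of the proof}

In a Schr\"odinger realization in which $\fa$ acts by diagonal dilations, one sees that
\begin{equation}\label{first}
|\langle\mu(\exp Y)f,f'\rangle|\le Ce^{-\rho_W(Y)/2},\qquad f,f'\in\cS(\RR^d),\ Y\in\fa .
\end{equation}
The unit vectors $Y_0\in\fa$ with $\rho_W(Y_0)\le\rho_\fg(Y_0)$ form a compact set. By hypothesis none of them is essential.

Fix such a $Y_0$ and its space $Z$. For $Y$ in a small open cone around $Y_0$, the element $a=\exp Y$ acts on $Z$ with norm at most $e^{-c|Y|}$. If $f'\in\cT_k(Y_0)$, then $\|f'(z)\|\le C|z|^k$, and so
\begin{equation}\label{second}
|\langle\mu(a)f,f'\rangle|\le|{\det}_Za|^{1/2}\int_Z\|f(z)\|\,\|f'(az)\|\,dz\le Ce^{-ck|Y|}.
\end{equation}
Cover the compact set by finitely many of these cones. Outside them, $\rho_W-\rho_\fg\ge2\eps|Y|$ for some $\eps>0$. Choose $k$ so large that $ck|Y|\ge\rho_\fg(Y)/2+\eps|Y|$ on each cone. Then choose $n$ as in Lemma~\ref{flat} for all the cones.

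Consider the vectors
\[
u=\tau(b)\iota^*f,\qquad f\in\mu(\cJ^n)\cS(\RR^d),\quad b\in C_c^\infty(M)\text{ left $K$-finite}.
\]
By \eqref{dense} they are total. The $K$-translates of each of them span a finite dimensional space of vectors of the same form. By Lemma~\ref{kernel}, $\iota u=\mu(F_b)f$ is a Schwartz function, and it lies in $\cT_k(Y_0)$ for each of our cones. Inserting \eqref{first} and \eqref{second} in \eqref{divide} gives
\[
|\langle\tau(k_1\exp(Y)k_2)u,u\rangle|\le Ce^{-\rho_\fm(Y)/2-\eps|Y|},\qquad k_1,k_2\in K,\ Y\in\fa .
\]
By (F3) this coefficient is in $L_2(M)$, and by (F1) $\tau$ is square integrable. \qed

\section{Application to the parabolic extensions of the shearlet group}\label{sec6}

Let $1\le r<n$, and let $P_r\subset\Sp(n,\RR)$ be the stabilizer of an isotropic subspace $I$ of dimension $r$. Then
\[
P_r=\bigl(\GL(r,\RR)\times\Sp(n-r,\RR)\bigr)\ltimes U_r
\]
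is neither amenable nor unimodular. For $r=1$ the group $U_1$ is the Heisenberg group, and $P_1$ contains the copy $\operatorname{TDS}(n)$ of the connected shearlet group from \cite{faces}. Tensoring with a quadratic space $\RR^{p,q}$ of dimension $k=p+q\ge1$ embeds $P_r$ into $\Sp(nk,\RR)$.

\begin{corollary}
The subgroup $P_r\subset\Sp(nk,\RR)$ is reproducing if $k>2n-r$. It is not reproducing if $k<2n-r$.
\end{corollary}
\begin{proof}
The first canonical extension is the centre $\Sym^2I$ of $U_r$. A form $\ell$ on it is a quadratic form on $I$, and its orbit is open exactly when $\ell$ is nondegenerate. The successor is then terminal. So $\cO$ consists of the forms $\xi$ with nondegenerate $\ell=\xi|_{\Sym^2I}$.

For $\xi=\Phi(w)$, the form $\ell$ is a nonzero multiple of the pullback of the quadratic form of $\RR^{p,q}$ under the contraction $e\mapsto\Omega(e,w)$. Thus $\Phi(W)$ meets $\cO$ if and only if $k\ge r$. Assume this from now on.

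Up to conjugacy a hyperbolic $Y$ is diagonal. Suppose that $Ye=ye$ for some nonzero $e\in I$ and $y\ne0$. Then $X=e^2$ has weight $2y$, and $[X,\fp_r]\subset e\cdot I$. On this space both $Y^*$ and $\Phi(w)$, $w\in\ker Y$, vanish. So $Y$ is not essential.

If $Y\in\mathfrak{sp}(n-r,\RR)$, then $\Phi(w)$ is generic for some $w\in\ker Y$. Hence $r(Y,\Phi(w))=\rho_{\fp_r}(Y)$, and $Y$ is essential. With $m=n-r$ and eigenvalues $y_1\ge\dots\ge y_m\ge0$ we find
\[
\rho_{\fp_r}(Y)=\sum_{j=1}^m\bigl(2(m-j+1)+r\bigr)y_j,\qquad\rho_W(Y)=k\sum_{j=1}^my_j .
\]
The largest ratio of the first sum to $\sum_jy_j$ is $2m+r=2n-r$. Now apply Theorem~\ref{main}.
\end{proof}

In particular, enlarging the shearlet group to $P_1$ destroys the reproducing formula on $L_2(\RR^n)$. The formula returns on $L_2(\RR^{nk})$ for all $k\ge2n$.

\begin{remark}[The case of equality]
Let $G$ be the product of $\SL(2,\RR)$ and the connected $ax+b$ group. Let the second factor act on $\RR^2$ as a subgroup of $\Sp(1,\RR)$, where it is reproducing. Let the first factor act on $\RR^2\otimes\RR^{1,1}$ or on $\RR^2\otimes\RR^{2,0}$. The two embeddings in $\Sp(3,\RR)$ have the same complexification. For both, $\Phi(W)$ meets $\cO$ and $\rho_\fg=\rho_W$ on the essential elements.

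In the first case $\SL(2,\RR)$ acts on $L_2(\RR^2)$ by linear changes of variables. This is a direct integral of principal series with respect to Lebesgue measure, so $G$ is reproducing. In the second case the radial functions carry a limit of holomorphic discrete series, which is irreducible and not square integrable, so $G$ is not reproducing. The gap between parts (i) and (ii) of Theorem~\ref{main} can therefore not be closed in terms of the data appearing there.
\end{remark}

\end{document}
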